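\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hp}[theorem]{Hypotheses}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{The Supercooled Stefan Particle System through Blow-ups:\\ Optimal Rate and Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Brownian particles absorbed at the origin, where each absorption pushes the survivors towards the origin. The mean field limit is the supercooled Stefan problem, whose free boundary can jump. With no smallness condition on the feedback, we prove convergence at the optimal rate $N^{-1/2}$ on every bounded time interval. We also prove a central limit theorem, which holds after the jumps and for the jump times themselves.
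\end{abstract}

\section{Introduction}

Particle systems interacting through hitting times were studied by Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT} as models of excitatory neurons, and later in \cite{NS,HLS} as models of default contagion. The basic example is
\begin{equation}\label{particles}
X^i_t=Y^i_0+B^i_t-\alpha\Lambda^N_t,\qquad
\Lambda^N_t=\frac1N\sum_{i=1}^N\mathbf 1_{\{\tau^{N,i}\le t\}},\qquad
\tau^{N,i}=\inf\{t\ge0:X^i_t\le0\}.
\end{equation}
The $B^i$ are independent Brownian motions, the $Y^i_0>0$ are independent with density $f$, and $\alpha>0$. One absorption may cause others at the same instant, and such a cascade is stopped as early as possible. By Brownian scaling we take $\alpha=1$, which replaces $f$ by $\alpha f(\alpha\,\cdot)$.

For $N\to\infty$ one is led to the equation
\begin{equation}\label{mv}
\Lambda_t=\PP(\tau\le t),\qquad \tau=\inf\{t\ge0:Y_0+B_t\le\Lambda_t\}.
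\end{equation}
The law of $Y_0+B_t$ on the event of survival is a sub-probability measure. Its density $m$ formally solves the \emph{supercooled Stefan problem}
\[
\partial_tm=\tfrac12\partial_{xx}m\ \ \text{for }x>\Lambda_t,\qquad m(t,\Lambda_t)=0,\qquad \Lambda'_t=\tfrac12\partial_xm(t,\Lambda_t).
\]
Three situations are usually distinguished.
\begin{itemize}
\item[(i)] \emph{Weak feedback.} If $\|f\|_\infty<1$, then \eqref{mv} is a fixed point problem for a contraction in the uniform norm, see \cite{LS}.
\item[(ii)] \emph{Classical solutions.} If $f$ decays suitably at the origin, there is a unique regular solution until $\Lambda'$ explodes, see \cite{NS,HLS}.
\item[(iii)] \emph{Blow-ups.} If $\E Y_0<1/2$, no solution is continuous \cite{HLS}. A positive fraction of the population is then absorbed in a single instant, which represents a synchronization of the neurons or a systemic crisis.
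\end{itemize}

The qualitative theory of the third case is well developed. Limit points of \eqref{particles} are \emph{physical} solutions, that is, solutions with the smallest possible jumps \cite{DIRT,CRS}. Delarue, Nadtochiy and Shkolnikov \cite{DNS} proved that the physical solution is unique if $f$ is bounded and changes monotonicity finitely many times on compact sets. This gives propagation of chaos. Cuchiero, Rigger and Svaluto-Ferro \cite{CRS} developed the theory of minimal solutions. Munoz \cite{Mu} proved that jumps do not accumulate at positive times and that short-time uniqueness implies global uniqueness.

Much less is known quantitatively. For a time-stepping scheme, \cite{KRSS} proves global convergence and a rate which is local in time. Dembo and Tsai \cite{DT} found the scaling limit of a related lattice model at critical density. Central limit theorems such as \cite{DLR,JT} need coefficients which are smooth in the measure, and the sharp result of \cite{CCJS} for hard killing concerns the Fleming--Viot system, whose limit does not blow up. For \eqref{particles} we know of no rate of convergence, and no fluctuation result, on a time interval containing a blow-up.

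We prove both, for a class of densities which contains all those of \cite{DNS} that produce no jump at time zero. Theorem \ref{rate} gives
\[
\E\int_0^T|\Lambda^N_t-\Lambda_t|\,dt\le\frac{C_T}{\sqrt N}\qquad\text{for every }T,
\]
with Gaussian tails. Theorem \ref{clt} gives nondegenerate Gaussian limits, at scale $N^{-1/2}$, for the time of each macroscopic cascade and for $\Lambda^N_t$ at each regular time $t$. In particular the rate is optimal. We assume nothing about the shape of the singularities.

Our use of a linearized Dirichlet problem parallels the work of Di Persio, Garbelli and Ricciardi \cite{DGR} on the master equation with absorption. They estimate a flow of sub-probability measures in a norm of negative order, by duality with a Dirichlet problem. From this they derive a Lipschitz bound, identify the derivative with the solution of a linearized Dirichlet system, and represent it by a kernel. Their estimates use a fixed smooth domain and Lasry--Lions monotonicity. Neither is available here, so we supply different estimates.

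The appropriate order for our problem is $-2$. After two integrations in space, the linearized equation is a Dirichlet problem in which $\Lambda'$ does not appear, so it still makes sense when $\Lambda'$ explodes. This change of unknown is classical for the Stefan problem \cite{FPHO} and is central in \cite{KK,Mu}. Its representation by a backward Brownian motion comes from the theory of Root's embedding \cite{CW,COT}. Counting oscillations in order to control jumps is an idea of \cite{DNS,Mu}, and comparison with perturbed minimal solutions appears in \cite{CRS}. The main new steps are Proposition \ref{propagation}, which shows that a jump multiplies the error by at most a constant, and the derivation in Theorem \ref{diff} of the condition which continues the linearized system across a jump.

Section \ref{sec2} contains the notation and the hypotheses. In Section \ref{sec3} we state the two theorems and deduce them from deterministic properties of \eqref{mv}. These properties are proved afterwards: the Lipschitz estimate in Section \ref{sec4}, and the differentiability in Section \ref{sec5}.

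\section{Notation and assumptions}\label{sec2}

Let $Y_0>0$ have density $f$, let $B$ be an independent Brownian motion, and put $Y=Y_0+B$. The processes $Y^i=Y^i_0+B^i$ are independent copies of $Y$. Throughout, $f\le K$ for a constant $K$.

\subsection{Barriers and sub-probability measures}

A \emph{barrier} is a bounded, nondecreasing, right-continuous function $\ell:[0,\infty)\to\R$. We set $\ell_t=-\infty$ for $t<0$. The \emph{graph} of $\ell$ is the set of $(t,x)$ with $t\ge0$ and $\ell_{t-}\le x\le\ell_t$. To a barrier we associate
\begin{gather*}
\tau=\inf\{t\ge0:Y_t\le\ell_t\},\qquad \Gamma[\ell]_t=\PP(\tau\le t),\qquad s(x)=\inf\{t\ge0:\ell_t\ge x\},\\
F(x)=\PP(Y_\tau\le x),\qquad G(t,x)=\PP(\tau<t\text{ or }Y_t\le x),\qquad W(t,x)=x-G(t,x).
\end{gather*}
The objects associated with barriers $\tilde\ell$ or $\ell^k$ carry the same decoration. The empirical versions of $\Gamma$ and $F$, computed from $Y^1,\dots,Y^N$, are $\Gamma_N$ and $F_N$.

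We have $G(t,\ell_t)=\Gamma[\ell]_t$, and $G(t,\ell_{t-})=\Gamma[\ell]_{t-}$ for $t>0$. Since $\ell_{\tau-}\le Y_\tau\le\ell_\tau$, on the graph
\begin{equation}\label{incl}
\{Y_\tau<x\}\subset\{\tau<t\text{ or }Y_t\le x\}\subset\{Y_\tau\le x\}.
\end{equation}
The second inclusion is an equality if $\ell$ is strictly increasing. By the support theorem for Brownian motion,
\begin{equation}\label{strict}
\Gamma[\ell]_0<1\quad\Longrightarrow\quad\Gamma[\ell]\text{ is strictly increasing.}
\end{equation}

Given $(t,x)$, we run $Z_r=x+B_r$ backward in time and define
\[
\sigma=\sigma(t,x)=\inf\{r>0:Z_r\le\ell_{t-r}\}\in[0,t]\cup\{\infty\}.
\]
If $\sigma<\infty$ then $Z_\sigma\le\ell_{t-}$, and if $0<\sigma<\infty$ then $Z_\sigma=\ell_{t-\sigma}$. By time reversal,
\begin{equation}\label{density}
m(t,x)=\E[f(Z_t);\ \sigma=\infty]
\end{equation}
is a density of $Y_t$ on $\{\tau\ge t\}$. Thus $\partial_xG=m$, $0\le m\le K$, and $m(t,x)=0$ for $t>s(x)$. For every $t>0$, $m$ is a smooth solution of $\partial_tm=\frac12\partial_{xx}m$ in $(0,t]\times(\ell_{t-},\infty)$, and it is analytic in $x$ there.

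\subsection{Minimal and approximate solutions}

\begin{definition}
A barrier $\ell$ is an $\eps$-solution if $|\ell-\Gamma[\ell]|\le\eps$ on $[0,\infty)$ and $W\le\eps$ on the graph of $\ell$.
\end{definition}

The second condition says that a cascade advances only while it finds enough mass. A physical solution is a solution of \eqref{mv} whose jumps stop at the infimum of the points ahead where $W(t,\cdot)>0$. It is therefore a $0$-solution.

\begin{lemma}\label{minimal}
Let $g:\R\to\R$ be bounded, with Lipschitz constant less than $1$. There is a least barrier $\ell^g$ satisfying $\ell\ge\Gamma[\ell]+g(\ell)$. It satisfies this relation with equality, and $W(t,x)\le g(x)$ on its graph. In particular $\ell^g$ is a $\|g\|_\infty$-solution. Moreover $\ell^{g}\le\ell^{\tilde g}$ if $g\le\tilde g$.
\end{lemma}

\begin{proof}
The map $\kappa(x)=x-g(x)$ is an increasing homeomorphism, and $\Gamma$ preserves order. Call $\ell$ a supersolution if $\kappa(\ell)\ge\Gamma[\ell]$. The constant $\kappa^{-1}(1)$ is a supersolution, and all supersolutions are at least $\kappa^{-1}(0)$. Their infimum $\ell$ is nondecreasing and upper semicontinuous, hence a barrier, and it is a supersolution. So is $\kappa^{-1}(\Gamma[\ell])\le\ell$, which gives the equality.

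Suppose that $G(t,x)<\kappa(x)$ at a point of the graph. Then $x<\ell_t$. For small $\eta>0$ we still have $\PP(\tau<t\text{ or }\min_{[t,t+\eta]}Y\le x)<\kappa(x)$. Replacing $\ell$ by $x$ on $[t,t+\eta)$ gives a smaller supersolution, which is impossible. Finally, a supersolution for $\tilde g$ is one for $g$.
\end{proof}

We put $\Lambda=\ell^0$, and write $\ell^{\pm\eps}$ when $g\equiv\pm\eps$. In the same way, $\Lambda^N$ is the least barrier with $\ell\ge\Gamma_N[\ell]$. It satisfies $\Lambda^N=\Gamma_N[\Lambda^N]$, and it is the solution of \eqref{particles} given by the usual cascade rule, see \cite{CRS}.

\subsection{Assumptions}

The following conditions are in force from now on.

\begin{hp}\label{hyp}\leavevmode
\begin{itemize}
\item[(i)] $f$ is bounded, and of bounded variation on compact intervals.
\item[(ii)] $[0,2]$ is a finite union of intervals, on each of which $f\le1$ or $f\ge1$.
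\item[(iii)] $\int_0^xf<x$ for all small $x>0$.
\end{itemize}
\end{hp}

The densities of \cite{DNS} satisfy (i) and (ii). Condition (iii) excludes a jump at time zero: it gives $\Lambda_0=0$, because $W(0,\cdot)\le0$ on $[0,\Lambda_0]$. For example, the hypotheses hold for \eqref{particles} with $f(x)=xe^{-x}$ and any $\alpha$, and a blow-up occurs if $\alpha>4$.

By \eqref{strict}, $\Lambda$ increases strictly from $0$ to $1$. For this barrier, $s$ is continuous on $[0,1)$, $m(t,x)>0$ for $x>\Lambda_{t-}$ and $t>0$, and $F$ is a homeomorphism of $[0,1]$. By Lemma \ref{count} below, $\Lambda$ has finitely many jump times $t_1<t_2<\cdots$. We write
\[
a_j=\Lambda_{t_j-},\qquad b_j=\Lambda_{t_j},\qquad b_0=0 .
\]
We call $t>0$ \emph{regular} if $\Lambda$ is continuous at $t$ and $\Lambda_t-\Lambda_{t-r}=O(\sqrt r)$ as $r\downarrow0$. Almost every time is regular, since $\Lambda$ is monotone. Finer information on the exceptional times is in \cite{DNS,Mu}, but we do not use it.

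\section{Rate of convergence and fluctuations}\label{sec3}

Let $\tau^i$ be the hitting time of $\Lambda$ by $Y^i$. These times are independent.

\begin{theorem}\label{rate}
For every $T>0$ there is $C$ such that, for all $N\ge1$ and $\lambda>0$, with probability at least $1-4e^{-2\lambda^2}$,
\[
\int_0^T|\Lambda^N_t-\Lambda_t|\,dt+\frac1N\sum_{i=1}^N|\tau^{N,i}\wedge T-\tau^i\wedge T|\le\frac{C\lambda}{\sqrt N}.
\]
If $t$ is regular, the same bound holds for $|\Lambda^N_t-\Lambda_t|$, with $C$ depending on $t$.
\end{theorem}

An \emph{observable} is one of the following nondecreasing functions of a barrier:
\begin{itemize}
\item[(O1)] $Q(\ell)=\ell_t$, where $t$ is regular;
\item[(O2)] $Q(\ell)=\int_0^t\ell_r\,dr$, where $t>0$ is not a jump time of $\Lambda$;
\item[(O3)] $Q(\ell)=-\inf\{t:\ell_t\ge x\}$, where $x\in(a_j,b_j)$ for some $j$.
\end{itemize}
In the last case $-Q(\Lambda)=t_j$, and $-Q(\Lambda^N)$ is the time of the corresponding cascade in the particle system.

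\begin{theorem}\label{clt}
For every observable $Q$ there is a bounded nonincreasing function $\psi_Q$ such that
\[
\sqrt N\big(Q(\Lambda^N)-Q(\Lambda)\big)-\frac1{\sqrt N}\sum_{i=1}^N\Big(\psi_Q(Y^i_{\tau^i})-\E\,\psi_Q(Y^i_{\tau^i})\Big)\longrightarrow0\quad\text{in probability,}
\]
and $\operatorname{Var}\psi_Q(Y^1_{\tau^1})>0$. In case (O3), $\psi_Q$ depends on $j$ but not on $x$. Consequently any finite family of observables satisfies a joint central limit theorem, and the rate in Theorem \ref{rate} cannot be improved.
\end{theorem}

Both theorems follow from the next deterministic statement.

\begin{proposition}\label{det}\leavevmode
\begin{itemize}
\item[(a)] For $T>0$ there are $\eps_0,C>0$ such that every $\eps$-solution with $0<\eps\le\eps_0$ satisfies $\Gamma[\ell]_T<1$ and $\sup_{t\le T}|\int_0^t(\ell_r-\Lambda_r)\,dr|\le C\eps$.
\item[(b)] If $t$ is regular, then $\ell^\eps_t-\ell^{-\eps}_t=O(\eps)$ as $\eps\downarrow0$.
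\item[(c)] For every observable $Q$ there is a finite measure $\gamma_Q\ge0$ on $[0,1]$, with $\gamma_Q((0,1))>0$, such that for all bounded Lipschitz $g$
\[
\lim_{\eps\downarrow0}\frac{Q(\ell^{\eps g})-Q(\Lambda)}\eps=\int g\,d\gamma_Q .
\]
In case (O3), $\gamma_Q$ depends only on $j$.
\end{itemize}
\end{proposition}

We record some consequences of (a). Every physical solution coincides with $\Lambda$. By \eqref{strict}, $\ell^g$ is strictly increasing when $\|g\|_\infty$ is small. If $\ell^k$ are $\eps_k$-solutions and $\eps_k\to0$, monotonicity gives
\begin{equation}\label{conv}
\Lambda_{t-}\le\liminf_k\ell^k_{\theta_k}\le\limsup_k\ell^k_{\theta_k}\le\Lambda_t\qquad\text{whenever }\theta_k\to t.
\end{equation}
Let $s,\tau,F$ be associated with $\Lambda$. Then $s^k\to s$ locally uniformly on $(0,1)$. Also $\tau^k\to\tau$ almost surely, because $Y$ goes strictly below $\Lambda$ immediately after $\tau$. Hence $Y_{\tau^k}\to Y_\tau$ almost surely and $F^k\to F$ uniformly.

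\begin{lemma}\label{sandwich}
Suppose that $\ell=\ell^g$ is strictly increasing, and let $F,F_N$ be associated with it. If $F_N-F\le g$ on $\R$, then $\Lambda^N\le\ell$. If $F_N-F>g$ on $\R$, then $\Lambda^N\ge\ell$.
\end{lemma}

\begin{proof}
In the first case $\Gamma_N[\ell]_t=F_N(\ell_t)\le F(\ell_t)+g(\ell_t)=\ell_t$, and $\Lambda^N$ is the least barrier with this property.

In the second case, suppose that $t=\inf\{r\ge0:\Lambda^N_r<\ell_r\}$ is finite, and let $x=\Lambda^N_t$. By right-continuity, $(t,x)$ lies on the graph of $\ell$. A particle which hits $\ell$ before $t$, or which is at or below $x$ at time $t$, has hit $\Lambda^N$ by time $t$. So \eqref{incl} and Lemma \ref{minimal} give $x\ge F_N(x)>F(x)+g(x)\ge x$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Put $\eps=\lambda/\sqrt N$. We may assume that $\eps$ is small, since the quantities to be estimated are bounded. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} states that $\PP(\|F_N-F\|_\infty\ge\eps)\le2e^{-2N\eps^2}$. We apply it to the two deterministic barriers $\ell^{\pm\eps}$. By Lemma \ref{sandwich}, with probability at least $1-4e^{-2\lambda^2}$,
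\[
\ell^{-\eps}\le\Lambda^N\le\ell^\eps,\qquad \Gamma_N[\ell^\eps]\le\ell^\eps,\qquad\Gamma_N[\ell^{-\eps}]\ge\ell^{-\eps}.
\]
We also have $\ell^{-\eps}\le\Lambda\le\ell^\eps$. Thus $\tau^{N,i}$ and $\tau^i$ lie between the hitting times of $\ell^\eps$ and $\ell^{-\eps}$ by $Y^i$, and the average in the statement is at most $\int_0^T(\Gamma_N[\ell^\eps]-\Gamma_N[\ell^{-\eps}])\,dt$. Both terms are therefore bounded by $\int_0^T(\ell^\eps-\ell^{-\eps})\,dt\le C\eps$. The last assertion follows from Proposition \ref{det}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Let $\eps=N^{-1/2}$, and let $\beta_N=\sqrt N(F_N-F)$ be the empirical process associated with $\Lambda$. By Donsker's theorem it converges in law, for the uniform norm, to a continuous process vanishing outside $[0,1]$.

For bounded Lipschitz $g$, let $\beta_N^g$ be the empirical process associated with $\ell^{\eps g}$. The stopped positions converge almost surely, so $\operatorname{Var}(\beta^g_N(x)-\beta_N(x))\to0$ for each $x$. Moreover $\beta_N^g$ has the law of a uniform empirical process composed with distribution functions which converge uniformly to $F$. Hence it is asymptotically equicontinuous on $[-\infty,\infty]$, and $\|\beta^g_N-\beta_N\|_\infty\to0$ in probability.

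Fix $\delta>0$. There is then a finite family of bounded Lipschitz functions with the following property. For large $N$, with probability at least $1-\delta$, some $g$ in the family satisfies
\[
\|\beta_N-g\|_\infty\le\delta,\qquad\|\beta_N^{g\pm2\delta}-\beta_N\|_\infty<\delta .
\]
On this event Lemma \ref{sandwich} gives $\ell^{\eps(g-2\delta)}\le\Lambda^N\le\ell^{\eps(g+2\delta)}$. Since $Q$ is nondecreasing, Proposition \ref{det}(c) yields
\[
\Big|\sqrt N\big(Q(\Lambda^N)-Q(\Lambda)\big)-\int\beta_N\,d\gamma_Q\Big|\le3\delta\,\gamma_Q([0,1])+o(1).
\]
This is the required expansion, with $\psi_Q(y)=\gamma_Q([y,1])$. The variance is positive because $\gamma_Q$ charges $(0,1)$ and the law of $Y_\tau$ has support $[0,1]$.
\end{proof}

It remains to prove Proposition \ref{det}.

\section{The Fokker--Planck equation and the Lipschitz estimate}\label{sec4}

We begin with two lower bounds for the density, which need no regularity of the barrier.

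\begin{lemma}\label{lower}
Let $\ell$ be a barrier, $0<t\le T$, and $a\in[-1,1]$ with $a>\ell_{t-}$.
\begin{itemize}
\item[(a)] For $x\ge a$ we have $m(t,x)\ge K^{-1}e^{-(x-a)^2/t}\,m(t,a)^2$.
\item[(b)] If $m(t,a)\ge\mu>0$, then $\int_\theta^tm(r,a)\,dr\ge c\,(t-\theta)$ for all $\theta\in[0,t]$, where $c>0$ depends only on $f,T,\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\{a+B_r>\ell_{t-r}\text{ for all }r\in(0,t]\}$, so that $m(t,a)=\E[f(a+B_t);A]$.

(a) Put $\eta=x-a$ and $\mathcal E=\exp(\eta B_t/t-\eta^2/(2t))$. The path $x+B_r-\eta r/t$ lies above $a+B_r$ and has the same endpoint. The Cameron--Martin formula gives $m(t,x)\ge\E[f(a+B_t)\mathcal E;A]$. By the Cauchy--Schwarz inequality, $m(t,a)^2\le m(t,x)\,K\,\E\mathcal E^{-1}$, and $\E\mathcal E^{-1}=e^{\eta^2/t}$.

(b) Let $0<\lambda<1$. On $A$ we have $a+\sqrt\lambda B_r>\ell_{t-r}\ge\ell_{\lambda(t-r)}$, since the left side is a convex combination of $a$ and $a+B_r$. By scaling,
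\[
m(\lambda t,a)\ge\E[f(a+\sqrt\lambda B_t);A]\ge m(t,a)-\E|f(a+\sqrt\lambda B_t)-f(a+B_t)|.
\]
A given number lies between $\sqrt\lambda B_t$ and $B_t$ with probability at most $\lambda^{-1/2}-1$. If $V_L$ is the variation of $f$ on $[-L-2,L+2]$, the last expectation is therefore at most $K\,\PP(|B_T|>L)+V_L(\lambda^{-1/2}-1)$. Choose $L$ large and then $\lambda_0$ close to $1$. We obtain $m(\cdot,a)\ge\mu/2$ on $[\lambda_0t,t]$, and (b) holds with $c=(1-\lambda_0)\mu/2$.
\end{proof}

\subsection{The potential and the dual estimate}

For a barrier $\ell$ we define
\[
u(t,x)=\E(x-Y_{t\wedge\tau})^+,\qquad U(x)=\E(x-Y_\tau)^+ .
\]
These functions are continuous and $1$-Lipschitz in $x$. We have $U'=F$ almost everywhere, and $\partial_xu=G$ for $x>\ell_t$. Moreover, for all $(t,x)$,
\begin{equation}\label{pot}
u(t,x)=u(0,x)+\frac12\int_0^tm(r,x)\,dr\le U(x),\qquad u(t,x)=U(x)\ \text{ if }t\ge s(x).
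\end{equation}
The last equality holds because a particle alive at time $s(x)$ stays in $[x,\infty)$ until it is stopped. The first holds for almost every $x$ by It\^o's formula. It extends by continuity to all $(t,x)$ with $t\le s(x)$, and both of its sides are constant for $t\ge s(x)$. The inequality follows on letting $t\to\infty$. Integrating \eqref{pot} in $x$, we get
\begin{equation}\label{mass}
\int_0^t\Gamma[\ell]_r\,dr=t-2\int_\R\big(u(t,x)-u(0,x)\big)\,dx .
\end{equation}

For two barriers $\ell,\tilde\ell$ and a time shift $h\in\R$, we set
\[
\pi=\tilde U-U,\qquad\zeta(t,x)=\tilde u(t+h,x)-u(t,x).
\]

\begin{lemma}\label{dual}
Let $\max(0,-h)\le t'\le t$, $R=t-t'$ and $Z=x+B$. For a stopping time $\varsigma$ put
\[
\mathcal D(\varsigma)=\E[\pi(Z_\varsigma);\ \varsigma\le R]+\E[\zeta(t',Z_R);\ \varsigma>R].
\]
Then $\mathcal D\big(\tilde\sigma(t+h,x)\big)\le\zeta(t,x)\le\mathcal D\big(\sigma(t,x)\big)$.
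\end{lemma}

\begin{proof}
The process $(x-Y)^+$ is a submartingale, and $t\wedge\tau\le((t-r)\wedge\tau)+r$ for $r\le t$. By the strong Markov property, $u(t,x)\le\E\,u(t-r,x+B_r)$. Hence $u(t-r,Z_r)$ is a submartingale in $r$. It is a martingale up to $\sigma\wedge t$, because $\partial_tu=\frac12m=\frac12\partial_{xx}u$ in the open set $\{t>0,\ x>\ell_t\}$. The same facts hold for $\tilde u(t+h-r,Z_r)$ and $\tilde\sigma$.

Stop both processes at $\sigma\wedge R$. On $\{\sigma\le R\}$ we have $u=U$ and $\tilde u\le\tilde U$ at the stopping point, by \eqref{pot}. This gives the upper bound. Stopping at $\tilde\sigma\wedge R$ gives the lower bound.
\end{proof}

\subsection{The number of jumps}

We say that a time $t>0$ \emph{dips below} $c$ if $W(t,\cdot)>c$ at both ends of $[\ell_{t-},\ell_t]$ and $W(t,\cdot)<c$ somewhere inside.

\begin{lemma}\label{count}
There is $n$, depending only on $f$, such that for every barrier and every $c\le1$ at most $n$ times dip below $c$. Moreover $\Lambda$ has at most $n$ jumps.
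\end{lemma}

\begin{proof}
Let $\mathcal V(\phi)$ be the number of strict sign changes of a function $\phi$ on $\R$. It is lower semicontinuous under pointwise convergence. For continuous $\phi$ of linear growth, it does not increase under convolution with a Gaussian kernel; this is the variation diminishing property \cite{Ka}.

Put $\phi_t=W(t,\cdot)-c$. By Hypotheses \ref{hyp}(ii), $\phi_0$ is piecewise monotone on $(-\infty,2]$, and it is positive on $(2,\infty)$. So $\mathcal V(\phi_0)\le n$ with $n$ independent of $c$.

Free Brownian motion of the survivors acts on $\phi$ by Gaussian convolution. Absorbing the survivors in $(-\infty,b]$ replaces $\phi$ by
\[
\mathcal T_b\phi(x)=\phi(x\vee b)-(b-x)^+ .
\]
The function $\mathcal T_b\phi$ is increasing on $(-\infty,b]$, and $\phi$ is negative near $-\infty$. Hence $\mathcal V(\mathcal T_b\phi)\le\mathcal V(\phi)$.

Let $t<t'$. Almost surely, a path which hits $\ell$ in $(t,t')$ is also below $\ell$ at a dyadic time of $(t,t')$. So $\phi_{t'}$ is a pointwise limit of functions obtained from $\mathcal T_{\ell_t}\phi_t$ by finitely many of these two operations. It follows that
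\[
\mathcal V(\phi_{t'})\le\mathcal V(\mathcal T_{\ell_t}\phi_t)\le\mathcal V(\phi_t).
\]
If $t$ dips below $c$, then $\phi_t(\ell_t)>0$ and $\phi_t$ changes sign at least three times on $(-\infty,\ell_t]$, while $\mathcal T_{\ell_t}\phi_t$ does so once. The count drops at each such time, which proves the first assertion.

At a jump of $\Lambda$, the function $W(t,\cdot)$ vanishes at both ends of the jump interval and is nonpositive inside. It cannot vanish on a subinterval, since the analytic and integrable function $m(t,\cdot)$ would then equal $1$ on a half-line. So any finite set of jump times dips below a common level $c<0$.
\end{proof}

Let $\ell$ be an $\eps$-solution with $0<\eps\le1$. Then $\ell\ge-\eps$, and $|W(t,\cdot)|\le\eps$ at both ends of $[\ell_{t-},\ell_t]$ for $t>0$. Suppose that $t$ dips below $-2\eps$. Since $\partial_xW=1-m$, there is a point $a>\ell_{t-}$ with
\begin{equation}\label{start}
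m(t,a)>1
\end{equation}
which precedes the first point of the jump interval where $W=-2\eps$. We fix such a point and call $[a,\ell_t]$ a \emph{deep interval}. We also call $[-\eps,\ell_0]$ deep. There are at most $n+1$ deep intervals, they are disjoint, and $s$ is constant on each of them. By \eqref{incl}, at every continuity point $x\ge-\eps$ of $F$ with $s(x)<\infty$,
\begin{equation}\label{slope}
F(x)\ge x-\eps,\qquad\text{and}\qquad F(x)\le x+2\eps\ \text{ if $x$ is in no deep interval.}
\end{equation}

\subsection{Lipschitz estimate across the jumps}

The next proposition is used twice: globally in this section, and near a single point, with a time shift, in Section \ref{sec5}.

\begin{proposition}\label{propagation}
Let $\ell,\tilde\ell$ be $\eps$-solutions with $0<\eps\le1$. Let $I=[x_0,x_1]\subset[-\eps,1]$, with $s(x_1),\tilde s(x_1)\le T$. Assume either that $x_0=-\eps$ and $h=0$, or that $s(x_0),\tilde s(x_0)\ge t_*>|h|$. Put $\theta(x)=\min(s(x),\tilde s(x)-h)$. Suppose that, for some $c\in\R$ and $\delta\ge0$, we have $|\pi(x_0)-c|\le\delta$ and
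\begin{equation}\label{star}
|\zeta(\theta(x),x')-c|\le\delta+\sup_{[x_0,x]}|\pi-c|\qquad\text{for all }x\le x'\text{ in }I.
\end{equation}
Then $\sup_I|\pi-c|\le C(\delta+\eps|I|)$. The constant depends only on $f$ and $T$, and in the second case on $t_*$.
\end{proposition}

\begin{proof}
Let $D(x)$ be the right-hand side of \eqref{star}. Cut $I$ at the left endpoints of the deep intervals of both barriers. This gives at most $2n+3$ pieces. Since $D(x_0)\le2\delta$, it suffices to show that on each piece $[y,y')$
\begin{equation}\label{piece}
|\pi-c|\le C\,D(y)+3\eps|I| .
\end{equation}

Suppose first that $x\in[y,y')$ lies in a deep interval of $\tilde\ell$. Let $a\le y$ be the left endpoint of the intersection of this interval with $I$. Put $t=\tilde s(a)=\tilde s(x)$, $\theta=\theta(a)$ and $d=t-h-\theta\ge0$. By \eqref{pot} and \eqref{star},
\[
\pi(x)-c=\tilde u(t,x)-U(x)-c\le\zeta(\theta,x)-c+\tfrac K2\,d\le D(a)+\tfrac K2\,d .
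\]
If $d>0$, then $t>0$ and $\theta=s(a)$. Hence $u(\theta,a)=U(a)$ and
\[
\frac12\int_{t-d}^t\tilde m(r,a)\,dr=\pi(a)-\zeta(\theta,a)\le2D(a).
\]
If $a$ is the left endpoint of the deep interval, then $\tilde m(t,a)>1$ by \eqref{start}. Otherwise $a=x_0$, we are in the second case, and Lemma \ref{lower}(a) gives $\tilde m(t,a)\ge K^{-1}e^{-4/t_*}$. In both situations Lemma \ref{lower}(b) gives $d\le C\,D(a)$. Thus $\pi(x)-c\le C\,D(y)$.

The points just considered form an initial segment of $[y,y')$, possibly empty. On the rest of the piece, $\pi'=\tilde F-F\le3\eps$ almost everywhere, by \eqref{slope}. This proves the upper bound in \eqref{piece}. The hypotheses are unchanged if we exchange the barriers and replace $(h,c)$ by $(-h,-c)$, and this gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}(a)]
Take $\ell=\Lambda$ and let $\tilde\ell$ be an $\eps$-solution. Fix $\bar x\in(\Lambda_{T+1},1)$ and assume $\eps\le(1-\bar x)/2$. Both barriers are at least $\PP(\min_{[0,t]}Y\le-1)-\eps$ at time $t$. So they reach $\bar x$ before a time $\bar T$ which depends only on $f$ and $\bar x$.

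Let $h=0$. We have $\zeta(0,\cdot)=0$, and $\pi$ and $\zeta$ vanish for $x\le-\eps$. Before time $\theta(x)$ both barriers are below $x$. Hence Lemma \ref{dual}, with $t'=0$, gives \eqref{star} for $x_0=-\eps$ and $c=\delta=0$. We conclude that
\begin{equation}\label{pibound}
\sup_{(-\infty,x]}|\pi|\le C\eps(x+\eps)\qquad\text{for }0\le x\le\bar x .
\end{equation}
Lemma \ref{dual} then gives, for $t\le\theta(\bar x)$,
\begin{equation}\label{zbound}
|\zeta(t,x)|\le C\eps\,\mathbf 1_{\{x\ge-1\}}\,\PP\big(x+\min\nolimits_{[0,\bar T]}B\le1\big).
\end{equation}

Suppose that $t=\tilde s(\bar x)\le T$. Then $\theta(\bar x)=t$, and
\[
0<\frac12\int_T^{T+1}m(r,\bar x)\,dr\le U(\bar x)-u(t,\bar x)=\zeta(t,\bar x)-\pi(\bar x)\le C\eps,
\]
which is false for small $\eps$. So $\tilde\ell_T<\bar x$, hence $\Gamma[\tilde\ell]_T<1$, and \eqref{zbound} holds for all $t\le T$. It remains to integrate \eqref{zbound} in $x$ and use \eqref{mass}.
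\end{proof}

\section{Linearized system and differentiability of the observables}\label{sec5}

In this section $m,\sigma,s,u,U,F$ are associated with $\Lambda$. Given a bounded Lipschitz function $g$, the linearized system is
\begin{equation}\label{linear}
\begin{cases}
\partial_tz=\frac12\partial_{xx}z\ \text{ for }x>\Lambda_{t-},\qquad z(0,\cdot)=0,\qquad z=p\ \text{ on the free boundary},\\[1mm]
p=0\ \text{ on }(-\infty,0],\qquad p'=-g\ \text{ on }(0,1)\setminus\bigcup_j[a_j,b_j],\\[1mm]
p=z(t_j,\cdot)+\frac12h_j\,m(t_j,\cdot)\ \text{ on }(a_j,b_j).
\end{cases}
\end{equation}
The unknowns $z$, $p$ and $h_j$ are the variations of $u$, $U$ and $t_j$.

\begin{definition}
A solution of \eqref{linear} consists of real numbers $h_j$ and a continuous function $p$ on $(-\infty,1)$ which satisfy the last two lines, where
\begin{equation}\label{zdef}
z(t,x)=\E[p(Z_\sigma);\ \sigma<\infty].
\end{equation}
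\end{definition}

The continuity of $p$ at $a_j$ is what determines $h_j$. Indeed, let $g=0$ and suppose that $p=0$ on $(-\infty,a_j]$. Then $z(t_j,\cdot)=0$, so $p=\frac12h_jm(t_j,\cdot)$ on $(a_j,b_j)$. On this interval $\int_{a_j}^xm(t_j,\cdot)\ge x-a_j$, and so
\begin{equation}\label{tip}
m(t_j,x)\ge1\quad\text{for points $x>a_j$ arbitrarily close to }a_j .
\end{equation}
Hence $h_j=0$. By induction on $j$, the system has at most one solution.

To prove existence we must understand backward hitting times from points near the free boundary. These times need not converge. The next lemma says that the only obstruction is an almost immediate hit, which is asymptotically independent of the rest of the path.

\begin{lemma}\label{hitting}
Let the barriers $\ell^k$ satisfy \eqref{conv}, and let $(\theta_k,x_k)\to(t,x)$ with $t>0$. Define $\sigma_k=\sigma^k(\theta_k,x_k)$ and $\sigma=\sigma(t,x)$ with the same Brownian motion $B$. Along a subsequence there are $\eta_k\downarrow0$ and $q\in[0,1]$ such that the events $A_k=\{\sigma_k\ge\eta_k\}$ satisfy:
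\begin{itemize}
\item[(a)] on $A_k$, $\sigma_k$ coincides with a variable which tends to $\sigma$ in probability in $[0,\infty]$;
\item[(b)] $\E[\xi;A_k]\to q\,\E\xi$ for every bounded functional $\xi$ of $B$.
\end{itemize}
Along this subsequence $m^k(\theta_k,x_k)\to q\,m(t,x)$. If $\limsup\ell^k_{\theta_k-}<x$, then $q=1$.
\end{lemma}

\begin{proof}
Take $\eta\in(0,t)$ such that $\Lambda$ is continuous at $t-\eta$. Let $\sigma_k^\eta$ and $\sigma^\eta$ be the first hitting times in $[\eta,\infty)$. By \eqref{conv}, a limit of hitting times for $\ell^k$ is a hitting time for $\Lambda$. So $\liminf\sigma^\eta_k\ge\sigma^\eta$.

For fixed $r>\eta$, the minimum of $Z-\Lambda_{t-\cdot}$ on $[\eta,r]$ is the sum of $B_\eta$ and an independent variable. It is therefore almost surely nonzero. Hence, almost surely, it is negative for all rational $r>\sigma^\eta$. In that case $Z_{r'}<\Lambda_{t-r'}$ for some $r'\in[\eta,r]$ such that $t-r'>0$ is a continuity time, and \eqref{conv} gives $\sigma^\eta_k\le r$ for large $k$. Thus $\sigma^\eta_k\to\sigma^\eta$ almost surely.

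Since $\sigma^\eta\downarrow\sigma$ as $\eta\downarrow0$, we can let $\eta_k\downarrow0$ so slowly that $\sigma_k^{\eta_k}\to\sigma$ in probability. This proves (a). Pass to a subsequence with $\PP(A_k)\to q$. The event $A_k$ depends only on $B|_{[0,\eta_k]}$, while $\xi$ is an $L^1$ limit of functionals of the increments of $B$ after positive times. This proves (b). The limit of $m^k$ follows from \eqref{density}, because $f$ is continuous almost everywhere. The last assertion follows from the continuity of $B$.
\end{proof}

\begin{theorem}\label{diff}
For every bounded Lipschitz $g$, the system \eqref{linear} has a unique solution, and it is linear in $g$. If $\eps_k\downarrow0$ and $\ell^k=\ell^{\eps_kg}$, then
\[
\frac{s^k(x)-t_j}{\eps_k}\to h_j\quad\text{for }x\in(a_j,b_j),\qquad\quad z_k(t,x):=\frac{u^k(t,x)-u(t,x)}{\eps_k}\to z(t,x),
\]
where the second limit holds for every continuity time $t>0$ and every $x\ne\Lambda_t$.
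\end{theorem}

\begin{proof}
By homogeneity we assume $\|g\|_\infty\le1$, so that $\ell^k$ is an $\eps_k$-solution. By uniqueness, it suffices to obtain a solution and the two limits along a subsequence. Linearity also follows from uniqueness.

Put $p_k=(U^k-U)/\eps_k$. By \eqref{pibound} and \eqref{zbound}, for large $k$ the functions $p_k$ are uniformly bounded on each $(-\infty,\bar x]$ with $\bar x<1$, and the $z_k$ are uniformly bounded on each $[0,T]\times\R$. Also $p_k\to0$ uniformly on $(-\infty,0]$.

We may assume that the number of deep intervals of $\ell^k$ is constant and that their endpoints converge. Let $S\subset[0,1]$ be the finite set made of these limits, the points $a_j,b_j$, and $0,1$. In Steps 1 and 2 we show, from left to right, that $p_k$ converges locally uniformly on each component $J$ of $(0,1)\setminus S$. We denote the limit by $p$. Let $J'$ stand for a nontrivial compact subinterval of $J$. For large $k$, a deep interval which meets $J'$ contains $J'$.

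We shall use the following observation. Suppose that $p_k\to p$ locally uniformly on $(-\infty,\Lambda_{t-})\setminus S$, where $t>0$. Let $(\theta_k,x_k)\to(t,x)$ with $\limsup\max(\ell^k_{\theta_k-},\Lambda_{\theta_k-})<x$. Then
\begin{equation}\label{zconv}
z_k(\theta_k,x_k)\to z(t,x),
\end{equation}
with $z$ defined by \eqref{zdef}. Indeed, on $\{0<\sigma<\infty\}$ we have $Z_\sigma=\Lambda_{t-\sigma}<\Lambda_{t-}$. On the same event $Z_\sigma\notin S$ almost surely, because $Z_\sigma=y$ forces $\sigma$ to take the deterministic value $t-s(y)$. By Lemma \ref{hitting} with $q=1$, applied to $\ell^k$ and to the constant sequence $\Lambda$, both bounds in Lemma \ref{dual} (with $h=t'=0$, divided by $\eps_k$) tend to $z(t,x)$.

\smallskip
\emph{Step 1: $J$ is disjoint from the jump intervals of $\Lambda$.} Here $s$ is strictly increasing and $F(x)=x$. Since $s^k\to s$, the jump intervals of $\ell^k$ which meet $J'$ have maximal length tending to zero. In particular, for large $k$, no deep interval meets $J'$. By Lemma \ref{minimal} and \eqref{slope}, the function
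\[
e_k(x)=\frac{F^k(x)-x}{\eps_k}+g(x)
\]
takes values in $[0,3]$ on $J'$ and vanishes outside the open jump intervals of $\ell^k$. We have $p_k'=e_k-g$ on $J'$, and $W^k=\eps_k(g-e_k)$ on the graph of $\ell^k$.

Fix $\eta\in(0,1)$. For large $k$, the oscillation of $g$ is less than $\eta$ on each jump interval which meets $J'$. If $e_k>3\eta$ at a point of such an interval, the corresponding time dips below a level in $\eps_k\eta\mathbb Z\cap[-4\eps_k,\eps_k]$. By Lemma \ref{count}, this happens for at most $6n/\eta$ intervals. So the measure of $J'\cap\{e_k>3\eta\}$ tends to zero, and $e_k\to0$ in $L^1(J')$. Along a subsequence, $p_k\to p$ locally uniformly on $J$, with $p'=-g$.

\smallskip
\emph{Step 2: $J\subset(a_j,b_j)$.} As in the proof of Lemma \ref{count}, $F(x)>x$ at some point of $J$. Since $F^k\to F$, this point lies in a deep interval of $\ell^k$ for large $k$. That interval eventually contains any $J'$. Let $\bar\theta_k$ be the value of $s^k$ on it. Then $\bar\theta_k\to t_j$ and $\limsup\ell^k_{\bar\theta_k-}\le\inf J$. With $\theta_k=\bar\theta_k\wedge t_j$, formula \eqref{pot} gives on $J'$
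\[
p_k(x)=z_k(\theta_k,x)+\frac1{2\eps_k}\int_{\theta_k}^{\bar\theta_k}m^k(r,x)\,dr-\frac1{2\eps_k}\int_{\theta_k}^{t_j}m(r,x)\,dr .
\]
By Lemma \ref{hitting} with $q=1$, both integrands tend uniformly to $m(t_j,x)>0$. Hence $(\bar\theta_k-t_j)/\eps_k$ is bounded, and along a subsequence it has a limit $h_J$. Using \eqref{zconv}, we get
\begin{equation}\label{onjump}
p_k\to p=z(t_j,\cdot)+\tfrac12h_J\,m(t_j,\cdot)\quad\text{locally uniformly on }J .
\end{equation}
The right-hand side is continuous on $(a_j,\infty)$. So in both steps $p$ has a left limit at $\sup J$.

\smallskip
\emph{Step 3: $p$ extends continuously to the points of $S\setminus\{1\}$.} At $0$ this follows from \eqref{pibound}. Let $y\in S\cap(0,1)$, and put $t=s(y)>0$, $c=p(y-)$ and $\sigma=\sigma(t,y)$. We shall remove the perturbation near $(t,y)$ by a time shift, and then apply Proposition \ref{propagation}.

Take a continuity time $t'\in(0,t)$ and let $R=t-t'$. By Blumenthal's law, either $\sigma=0$ almost surely or $\sigma>0$ almost surely. In the first case put $h=0$. In the second, take $R$ so small that $\PP(\sigma>R)>0$, and define $h$ by
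\begin{equation}\label{shift}
\E[p(Z_\sigma)-c;\ \sigma\le R]+\E\big[z(t',Z_R)+\tfrac12h\,m(t',Z_R)-c;\ \sigma>R\big]=0 .
\end{equation}
The coefficient of $h$ is positive, so this is possible. The functions
\[
\hat z_k(r,x)=\frac{u^k(r+\eps_kh,x)-u(r,x)}{\eps_k}
\]
are uniformly bounded on $[t',t+1]\times\R$, by \eqref{pot}. By \eqref{zconv} and Lemma \ref{hitting}, $\hat z_k(t',\cdot)\to z(t',\cdot)+\frac12h\,m(t',\cdot)$ locally uniformly on $(\Lambda_{t'},\infty)$.

Fix $y'<y$ with $[y',y)\cap S=\emptyset$. Let $x^0_k\uparrow y$ so slowly that $\sup_{[y',x^0_k]}|p_k-p|\to0$. Let $x^1_k\ge y$ be any sequence tending to $y$, and put $I_k=[x^0_k,x^1_k]$. We claim that, for any points $x_k\le x'_k$ in $I_k$ and for $\theta_k=\min(s(x_k),s^k(x_k)-\eps_kh)$,
\begin{equation}\label{claim}
|\hat z_k(\theta_k,x_k')-c|\le D_k+o(1),\qquad\text{where }D_k=\sup_{[x^0_k,x_k]}|p_k-c| .
\end{equation}

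Note that $(\theta_k,x_k')\to(t,y)$. Put $Z^k=x'_k+B$ and $R_k=\theta_k-t'$. By Lemma \ref{dual}, $\hat z_k(\theta_k,x'_k)-c$ lies between two numbers of the form $\E\Xi_k$, where
\[
\Xi_k=\big(p_k(Z^k_{\sigma_k})-c\big)\mathbf 1_{\{\sigma_k\le R_k\}}+\big(\hat z_k(t',Z^k_{R_k})-c\big)\mathbf 1_{\{\sigma_k>R_k\}},
\]
and $\sigma_k$ is either $\sigma(\theta_k,x'_k)$ or $\sigma^k(\theta_k+\eps_kh,x'_k)$. For both choices $Z^k_{\sigma_k}\le x_k$ when $\sigma_k<\infty$, the $\Xi_k$ are uniformly bounded, and Lemma \ref{hitting} applies along a subsequence of any given subsequence.

On $A_k^c$ the hit occurs before time $\eta_k$, so $Z^k_{\sigma_k}$ is close to $y$ with high probability. If it lies in $[x^0_k,x_k]$, then $|\Xi_k|\le D_k$. If it lies to the left of $x_k^0$, then $\Xi_k$ is small, by the choice of $x^0_k$ and $c$. Thus $\E[|\Xi_k|;A_k^c]\le D_k+o(1)$.

If $\sigma=0$ almost surely, then $\sigma_k\to0$ in probability, and the same argument gives $\E|\Xi_k|\le D_k+o(1)$. If $\sigma>0$ almost surely, then almost surely $\sigma\ne R$, and $Z_\sigma\notin S$ when $\sigma<\infty$. By Lemma \ref{hitting}(a) and (b), $\E[\Xi_k;A_k]$ tends to $q$ times the left side of \eqref{shift}, which is zero. This proves \eqref{claim}.

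The points $x_k,x_k'$ were arbitrary. So the hypotheses of Proposition \ref{propagation} hold for $\Lambda$ and $\ell^k$ on $I_k$, with shift $\eps_kh$, constant $\eps_kc$, $t_*=t/2$ and $\delta=o(\eps_k)$. Since $|I_k|\to0$, we obtain $\sup_{I_k}|p_k-c|\to0$. The sequence $x^1_k$ may tend to $y$ as slowly as we wish. Therefore $p(y+)=c=p(y-)$, and $p_k(y)\to c$.

\smallskip
\emph{Step 4: conclusion.} Since $p$ is continuous and $m(t_j,\cdot)>0$, the numbers $h_J$ in \eqref{onjump} have a common value $h_j$ for all $J\subset(a_j,b_j)$. So we have a solution of \eqref{linear}. The first limit in the statement holds off $S$ by Step 2, and on $S$ by the monotonicity of $s^k$. The second follows from \eqref{zconv} if $x>\Lambda_t$. If $x<\Lambda_t$, then $z_k(t,x)=p_k(x)$ for large $k$, and $z(t,x)=p(x)$.
\end{proof}

We finally pass from the potential to the free boundary itself.

\begin{proof}[Proof of Proposition \ref{det}(b)]
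For a barrier $\ell$ and $0<t'<\theta$, put $M^\ell=\max_{t'\le r\le\theta}(\ell_r-B_r+B_{t'})$. Writing $G^\ell$ for the function $G$ of $\ell$, the Markov property gives $\Gamma[\ell]_\theta=\E\,G^\ell(t',M^\ell)$. So, for two $\eps$-solutions,
\begin{equation}\label{split}
\Gamma[\tilde\ell]_\theta-\Gamma[\ell]_\theta=\E\,(G^{\tilde\ell}-G^\ell)(t',M^{\tilde\ell})+\mathcal R,\qquad\mathcal R=\E\big[G^\ell(t',M^{\tilde\ell})-G^\ell(t',M^\ell)\big].
\end{equation}
Let $t$ be regular. Since $\liminf_{r\downarrow0}B_r/\sqrt r=-\infty$, we have $\sigma(t,\Lambda_t)=0$ and $m(t,\Lambda_t)=0$. By Lemma \ref{hitting}, the densities of all $\eps$-solutions are uniformly small near $(t,\Lambda_t)$ when $\eps$ is small. By \eqref{conv}, $M^\ell$ and $M^{\tilde\ell}$ are close to $\Lambda_t$ with high probability when $\eps$ is small and $t',\theta$ are close to $t$. All densities are bounded by $K$. Hence for every $\omega>0$ there is $\eta\in(0,t)$ such that
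\begin{equation}\label{rest}
|\mathcal R|\le\omega\sup_{[t',\theta]}|\tilde\ell-\ell|\qquad\text{if }\eps\le\eta\text{ and }t-\eta\le t'<\theta\le t .
\end{equation}

Take $\tilde\ell=\ell^\eps$, $\ell=\ell^{-\eps}$, $\omega=1/2$ and $\Delta=\tilde\ell-\ell$. The difference $(G^{\tilde\ell}-G^\ell)(t',x)$ is the probability that $Y$ hits $\tilde\ell$ but not $\ell$ before $t'$, and that $Y_{t'}>x$. So it is nonnegative and nonincreasing in $x$. Its integral over $(\tilde\ell_{t'},\infty)$ is the difference of the two potentials at $(t',\tilde\ell_{t'})$, which is at most $C\eps$ by \eqref{zbound}. Moreover $M^{\tilde\ell}-\tilde\ell_{t'}$ dominates the running maximum of a Brownian motion, whose density is at most $(\theta-t')^{-1/2}$. Thus \eqref{split} gives
\[
\Delta_\theta\le2\eps+\frac{C\eps}{\sqrt{\theta-t'}}+\frac12\sup_{[t',\theta]}\Delta .
\]
Let $A$ be the supremum of $(\theta-t+\eta)^{1/2}\Delta_\theta$ over $\theta\in(t-\eta,t]$, which is finite. Choosing $t'$ as the midpoint of $[t-\eta,\theta]$, we find $A\le C\eps+A/\sqrt2$. Therefore
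\begin{equation}\label{local}
\ell^\eps-\ell^{-\eps}\le C\eps\quad\text{on }[t-\eta/2,t].
\end{equation}
This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}(c)]
We first show that the limit $L_Q(g)$ in the statement exists, is linear in $g$, and depends only on $g|_{[0,1]}$. For (O3), Theorem \ref{diff} gives $L_Q(g)=-h_j$. For (O2), we combine that theorem with \eqref{mass} and the domination \eqref{zbound}, and obtain
\[
L_Q(g)=\int_0^tg(\Lambda_r)\,dr-2\int_\R z(t,x)\,dx .
\]

For (O1), let $\|g\|_\infty\le1$ and $\ell^k=\ell^{\eps_kg}$. Use \eqref{split} with $\tilde\ell=\ell^k$, $\ell=\Lambda$, $\theta=t$, and a continuity time $t'$ close to $t$. Both barriers lie between $\ell^{-\eps_k}$ and $\ell^{\eps_k}$. By \eqref{local}, $|\ell^k-\Lambda|\le C\eps_k$ on $[t',t]$, and
\[
|G^k-G|(t',\cdot)\le\Gamma[\ell^{\eps_k}]_{t'-}-\Gamma[\ell^{-\eps_k}]_{t'-}\le C\eps_k,
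\]
with $C$ independent of $t'$. Near any point of $\{t'\}\times(\Lambda_{t'},\infty)$, the $z_k$ are eventually bounded solutions of the heat equation. So $(G^k-G)(t',\cdot)/\eps_k=\partial_xz_k(t',\cdot)$ tends to $\partial_xz(t',\cdot)$ locally uniformly there. Also $M^{\ell^k}\to M^\Lambda>\Lambda_{t'}$ almost surely. By dominated convergence and \eqref{rest},
\[
\limsup_k\Big|\frac{\ell^k_t-\Lambda_t}{\eps_k}-g(\Lambda_t)-\E\,\partial_xz(t',M^\Lambda)\Big|\le C\omega,
\]
and $\omega$ can be made arbitrarily small by taking $t'$ close to $t$. Hence the limit exists and equals
\[
L_Q(g)=g(\Lambda_t)+\lim_{t'\uparrow t}\E\,\partial_xz(t',M^\Lambda),
\]
which is linear in $g$.

If $g\ge0$, then $\ell^{\eps g}\ge\Lambda$ and $L_Q(g)\ge0$. By the Riesz representation theorem, $L_Q$ is given by a finite measure $\gamma_Q\ge0$ on $[0,1]$. It remains to see that $\gamma_Q$ charges $(0,1)$.

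For $g\ge0$ we have $\ell^{\eps g}-\Lambda\ge\eps g(\ell^{\eps g})$. So $L_Q(g)\ge g(\Lambda_t)$ in case (O1), and $L_Q(g)\ge\int_0^tg(\Lambda_r)\,dr$ in case (O2).

In case (O3), take a nonzero $g\ge0$ supported in $(b_{j-1},a_j)$. As in the proof of uniqueness, $p=0$ on $(-\infty,b_{j-1}]$. Hence $p$ is nonincreasing on $(-\infty,a_j]$ and $p(a_j)<0$. For $x\in(a_j,b_j)$, formulas \eqref{zdef} and \eqref{density} give
\[
z(t_j,x)\ge p(a_j)\,\PP(\sigma<\infty)\ge p(a_j)\big(1-m(t_j,x)/K\big).
\]
By the last line of \eqref{linear},
\[
\big(\tfrac12h_j-p(a_j)/K\big)\,m(t_j,x)\le p(x)-p(a_j).
\]
Letting $x\downarrow a_j$ along the points in \eqref{tip}, we get $h_j\le2p(a_j)/K<0$. Thus $L_Q(g)>0$.
\end{proof}

\end{document}
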